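\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\rb}{\overline{\varrho}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\pen}{\mathrm{pen}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator*{\Argmin}{Argmin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\title{A Short Proof of the Oracle Inequality\\ for Structure-Blind Signal Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a noisy signal by a filter fitted to the observations by least squares, under an $\ell_1$ constraint on the spectrum of the filter. Ostrovsky, Harchaoui, Juditsky and Nemirovski proved an exact oracle inequality for this estimator when the signal is close to an unknown shift-invariant subspace. We give a short, self-contained proof of their theorem. It uses the projection inequality for convex sets, Parseval's identity, one elementary integral, and one Chernoff bound for nonnegative quadratic forms. The resulting inequality is stronger than the original: it compares squared losses, holds for all feasible filters at once, and extends to dependent sub-Gaussian noise.
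\end{abstract}

\section{Introduction}
Let a complex-valued signal $(x_t)_{t\in\Z}$ be observed in noise on a finite window:
\begin{equation}\label{eq:model}
y_\tau=x_\tau+\sigma\zeta_\tau,\qquad -m\le\tau\le n.
\end{equation}
Here $m,n\in\Z_+$, $\sigma>0$, and the real and imaginary parts of the $\zeta_\tau$ are independent $\mathcal N(0,1)$ variables. We wish to estimate $x_0,\dots,x_n$ by
\[
\wh x_t=\sum_{\tau=0}^m\varphi_\tau y_{t-\tau},\qquad 0\le t\le n,
\]
for a suitable \emph{filter} $\varphi$.

When $x$ lies in a known convex, compact and symmetric set, a nearly minimax linear estimate of $x_t$ can be chosen before seeing the data~\cite{donoho}. Without such knowledge, the filter has to be learned from the observations to which it is then applied. In~\cite{jn,hjno15} this is done by minimizing the uniform norm of the Fourier transform of the residual, subject to an $\ell_1$ bound on the Fourier transform of the filter. Ostrovsky, Harchaoui, Juditsky and Nemirovski~\cite{ohjn} replaced the uniform fit by least squares. Their main result, \cite[Theorem~2.1]{ohjn}, says that for a signal close to a low-dimensional shift-invariant subspace, the fitted filter performs as well as any feasible one, up to a small additive term. The inequality was later extended to approximate minimizers~\cite{oh} and to two-sided filters~\cite{hjno18}. A variant of the estimator with an additional $\ell_\infty$ constraint leads to near-minimax estimation over the union of all shift-invariant subspaces of a given dimension~\cite{o24}.

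The difficulty is that the regressors in this least-squares problem contain the noise. The proof in~\cite{ohjn} bounds two cross terms separately, one for the fitted filter and one for the oracle. Both involve indefinite Gaussian quadratic forms. The first also calls for a maximization over phases, a circulant embedding, and a lemma on the spectrum of zero-padded filters. We are not aware of an essentially different proof in the literature.

This note contains the following:
\begin{itemize}
\item a proof of the oracle inequality of~\cite{ohjn} which needs none of these steps: the error of the oracle is never analyzed, and every random term is dominated by a nonnegative quadratic form;
\item a derivation of the oracle inequality for the penalized estimator from the same bounds;
\item two by-products: an extension to dependent sub-Gaussian noise, and a better dependence on the distance from the signal to the subspace.
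\end{itemize}
The whole proof of the main theorem is in Appendices~\ref{sec:prelim} and~\ref{sec:main-proof}. We first fix the notation, which mostly follows~\cite{ohjn}.

\paragraph{Filters}
We write $\CC(\Z)$ for the space of two-sided complex sequences and $\CC(\Z_k^{k'})$ for those vanishing outside $[k,k']$. The shift, the convolution and the inner product are
\[
[\Delta v]_t=v_{t-1},\qquad [u*v]_t=\sum_\tau u_\tau v_{t-\tau},\qquad \langle u,v\rangle=\sum_t\overline{u_t}\,v_t,
\]
with $u$ finitely supported. The operator $R$ sets to zero the entries outside $[0,n]$, and $\|v\|_{n,2}:=\|Rv\|_2$. We regard $\zeta$ as an element of $H:=\CC(\Z_{-m}^n)$ and put $y=x+\sigma\zeta$. For a filter $\varphi\in\CC(\Z_0^m)$, the estimate $R[\varphi*y]$ uses only the observations~\eqref{eq:model}.

\paragraph{Discrete Fourier transform}
For finitely supported $v$ let $\wt v(\theta)=\sum_tv_te^{\imath\theta t}$. With $\theta_k=2\pi k/(m+1)$, we define a norm on $\CC(\Z_0^m)$ by
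\[
\varrho(\varphi):=\sum_{k=0}^m|\wt\varphi(\theta_k)|.
\]
This is $\sqrt{m+1}$ times the $\ell_1$-norm of the unitary discrete Fourier transform of $\varphi$; in the notation of~\cite{ohjn}, $\varrho(\varphi)=\sqrt{m+1}\,\|\varphi\|^*_{m,1}$.

\section{Oracle inequality for constrained recovery}\label{sec:con}
For $\rb>0$, the \emph{constrained recovery} of~\cite{ohjn} is $\wh x_\con=R[\wh\varphi*y]$, where
\begin{equation}\label{eq:con}
\wh\varphi\in\Argmin_{\varphi\in\CC(\Z_0^m)}\big\{\|y-\varphi*y\|_{n,2}:\ \varrho(\varphi)\le\rb\big\}.
\end{equation}
The signal is assumed to have the following structure, of which the estimator knows nothing.

\paragraph{Assumption A}
\emph{There is a subspace $\cS\subset\CC(\Z)$ of dimension $s$, with $\Delta\cS=\cS$, such that $x=x^\cS+\varepsilon$, where $x^\cS\in\cS$ and}
\[
\|\Delta^\tau\varepsilon\|_{n,2}\le\sigma\varkappa,\qquad 0\le\tau\le m.
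\]

\noindent Given $\alpha\in(0,1]$, put
\begin{equation}\label{eq:Lambda}
\Lambda_0=8\Big(2+\frac n{m+1}\Big)\ln[3(m+1)/\alpha],\qquad
\Lambda_1=4\varkappa\sqrt{\ln[9/\alpha]}.
\end{equation}
The main theorem is proved in Appendix~\ref{sec:proofs}.

\begin{theorem}\label{th:con}
Under Assumption~A, with probability at least $1-\alpha$, every $\varphi^o\in\CC(\Z_0^m)$ with $\varrho(\varphi^o)\le\rb$ satisfies
\begin{equation}\label{eq:main}
\|x-\wh x_\con\|_{n,2}^2\le\|x-\varphi^o*y\|_{n,2}^2+\sigma^2\big(4s+4\ln[3/\alpha]+2\rb\Lambda_0+2\rb\Lambda_1\big).
\end{equation}
\end{theorem}

If $n\ge1$ and $\alpha\le1/2$, then $\ln[9/\alpha]\le5\ln[1/\alpha]$ and $\ln[3(n+1)/\alpha]\le4\ln[n/\alpha]$. Taking square roots in~\eqref{eq:main}, we obtain the inequality in the form given in~\cite[Theorem~2.1]{ohjn}.

\begin{corollary}\label{cor:con}
Let $m=n\ge1$, $\rb\ge1$, $\varrho(\varphi^o)\le\rb$ and $0<\alpha\le1/2$. Under Assumption~A, with probability at least $1-\alpha$ and with $C=15$,
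\begin{equation}\label{eq:orig}
\|x-\wh x_\con\|_{n,2}\le\|x-\varphi^o*y\|_{n,2}+C\sigma\sqrt{s+\rb\,\big(\varkappa\sqrt{\ln[1/\alpha]}+\ln[n/\alpha]\big)}.
\end{equation}
\end{corollary}

\paragraph{Range of confidence levels}
In~\cite{ohjn}, inequality~\eqref{eq:orig} is printed for all $\alpha\le1$. It abbreviates the statement actually proved there, \cite[Theorem~B.1]{ohjn}, which allows $m\ne n$ and has numerical constants inside the logarithms, such as $\ln[16/\alpha]$ for $\ln[1/\alpha]$. Theorem~\ref{th:con} implies that statement for all $m$, $n$ and $\alpha\in(0,1]$, up to an absolute factor in the remainder. The abbreviated form does need $\alpha$ to stay away from $1$: we show in Appendix~\ref{sec:misc} that no absolute constant $C$ makes~\eqref{eq:orig} true for all $\alpha<1$.

\section{Oracle inequality for penalized recovery}\label{sec:pen}
If no bound on $\varrho(\varphi^o)$ is available, one can use the \emph{penalized recovery} $\wh x_\pen=R[\wh\varphi*y]$ of~\cite{ohjn}, where
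\begin{equation}\label{eq:pen}
\wh\varphi\in\Argmin_{\varphi\in\CC(\Z_0^m)}\big\{\|y-\varphi*y\|_{n,2}^2+\lambda\varrho(\varphi)\big\}.
\end{equation}

\begin{theorem}\label{th:pen}
Let Assumption~A hold, and fix $\varphi^o\in\CC(\Z_0^m)$.

\noindent$1^o$. If $\lambda\ge\sigma^2\Lambda_0$, then with probability at least $1-\alpha$,
\[
\|x-\wh x_\pen\|_{n,2}^2\le\|x-\varphi^o*y\|_{n,2}^2+2\lambda\varrho(\varphi^o)+4\sigma^2\big(s+1+\ln[3/\alpha]\big)+\sigma^2\Lambda_1\varrho(\wh\varphi).
\]
$2^o$. If $\lambda\ge\sigma^2(\Lambda_0+\Lambda_1)$, the same holds without the last term.
\end{theorem}

For $m=n\ge1$ we have $\Lambda_0\le24\ln[6n/\alpha]$, and the bound on $\varkappa$ in the second part of~\cite[Theorem~3.1]{ohjn} gives $\Lambda_1\le40\ln[42n/\alpha]$. The thresholds for $\lambda$ in that theorem are $60\sigma^2\ln[63n/\alpha]$ and twice this value, so both of its parts follow, with the same proviso on $\alpha$ as above. Theorem~\ref{th:pen} is also proved in Appendix~\ref{sec:proofs}.

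\section{Discussion}\label{sec:disc}
We keep three ideas from~\cite{ohjn}: splitting the noise along the subspace and its orthogonal complement, reducing the $\ell_1$-ball to $m+1$ harmonics, and bounding the contribution of $\varepsilon$ by a sum of squares. The simplification comes from two changes.

First, \cite{ohjn} starts from the fact that $\wh\varphi$ fits the data at least as well as $\varphi^o$. By convexity it fits better, by at least the squared distance between the two estimates. This is a standard route to sharp oracle inequalities over a deterministic convex set; see Bellec~\cite[Section~2.1]{bellec}, and~\cite{blt} for convex penalties. It is valid for each realization of the noise, so it applies to the random set that arises here. It leaves a single cross term, which involves only the difference $\wh\varphi-\varphi^o$.

Second, we do not study the fluctuations of the indefinite noise-by-noise form. We replace the frequency response of each harmonic by its modulus, which gives a nonnegative form dominating the original one. This costs only a constant factor: for $m=n$ the trace of the new form is of order $\ln n$, and the union bound over the harmonics costs as much anyway. The logarithm in the trace is the classical Lebesgue constant~\cite{zygmund}, a discrete version of which underlies~\cite[Lemma~B.1]{ohjn}.

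The proof makes no use of causality. It applies to filters supported on any $m+1$ consecutive integers, with the observation window and the range of $\tau$ in Assumption~A moved accordingly, and so covers the two-sided setting of~\cite{hjno18}. Two further consequences are proved in Appendix~\ref{sec:misc}.

\begin{proposition}\label{pr:extra}
$1^o$. Theorems~\ref{th:con} and~\ref{th:pen} hold, with the same constants, for any random $\zeta\in H$ such that $\E e^{\Re\langle v,\zeta\rangle}\le e^{\|v\|_2^2/2}$ for all $v\in H$. The entries of $\zeta$ need not be independent.

\noindent$2^o$. Theorem~\ref{th:con} remains true with the term $2\rb\Lambda_1$ replaced by $16(\rb\varkappa)^{2/3}\ln^{1/3}[3(m+1)/\alpha]$.
\end{proposition}

\section{Conclusion}
The oracle inequalities for structure-blind recovery follow from a deterministic convexity argument and the upper tails of $m+3$ nonnegative quadratic forms in the noise. The traces of these forms account for the three parts of the price of adaptation: the dimension of the subspace, the distance to it, and the logarithmic term.

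\appendix

\section{Preliminaries}\label{sec:prelim}
\paragraph{Harmonic filters}
For $0\le k\le m$ define $a^k\in\CC(\Z_0^m)$ by $a^k_\tau=e^{-\imath\theta_k\tau}/(m+1)$, $0\le\tau\le m$. By Fourier inversion, every $\psi\in\CC(\Z_0^m)$ equals $\sum_k\wt\psi(\theta_k)a^k$. Hence, for $u\in H$ and $v\in\CC(\Z)$,
\begin{equation}\label{eq:holder}
|\langle u,\psi*v\rangle|\le\varrho(\psi)\max_k|\langle u,a^k*v\rangle|.
\end{equation}
Let $w_k(\theta)=|\wt{a^k}(\theta)|$. Clearly $w_k\le1$. Summing the geometric series gives, for $0<|\theta|\le\pi$,
\[
w_k(\theta_k+\theta)\le\frac1{(m+1)|\sin(\theta/2)|}\le\frac\pi{(m+1)|\theta|},
\]
and therefore
\begin{equation}\label{eq:lebesgue}
\frac1{2\pi}\int_{-\pi}^\pi w_k\,d\theta\le\frac1\pi\int_0^\pi\min\Big\{1,\frac\pi{(m+1)\theta}\Big\}d\theta=\frac{1+\ln[m+1]}{m+1}.
\end{equation}

\paragraph{Deviation bound}
The only probabilistic tool is the following standard Chernoff bound, a crude form of~\cite[Lemma~1]{lm}.

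\begin{lemma}\label{lem:dev}
If $B$ is a Hermitian operator on $H$ with $0\preceq B\preceq I$, then for $0<\beta\le1$,
\[
\Prob\big\{\langle\zeta,B\zeta\rangle>4\Tr B+4\ln[1/\beta]\big\}\le\beta.
\]
\end{lemma}
\begin{proof}
Let $\mu_j\in[0,1]$ be the eigenvalues of $B$. The law of $\zeta$ is unitarily invariant and $|\zeta_0|^2\sim\chi^2_2$, so
\begin{equation}\label{eq:mgf}
\E e^{\langle\zeta,B\zeta\rangle/4}=\prod_j(1-\mu_j/2)^{-1}\le\prod_j(1+\mu_j)\le e^{\Tr B}.
\end{equation}
Now apply Markov's inequality.
\end{proof}

\section{Proofs for Sections~\ref{sec:con} and~\ref{sec:pen}}\label{sec:proofs}
\subsection{Proof idea}
If $d$ is the difference between the fitted and the oracle estimates, convexity bounds the excess loss by $2\sigma\Re\langle\zeta,d\rangle-\|d\|_2^2$. The negative square absorbs the component of $\zeta$ in $R\cS$. The orthogonal component is blind to $x^\cS$ and all its shifts, so it meets only $\varepsilon$ and $\zeta$. By~\eqref{eq:holder}, these two interactions need to be bounded only for the deterministic filters $a^k$.

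\subsection{Proof of Theorem~\ref{th:con}}\label{sec:main-proof}
Let $V=R\cS$, so that $\dim V\le s$. Let $P$ and $Q$ be the orthogonal projectors of $H$ onto $V$ and onto the orthogonal complement of $V$ in $\CC(\Z_0^n)$. Thus $P+Q=R$ on $H$.

\paragraph{$1^o$.}
Let $\varphi^o$ be feasible in~\eqref{eq:con}, and put $\psi=\wh\varphi-\varphi^o$ and $d=R[\psi*y]$. Since $R[\wh\varphi*y]$ is the Euclidean projection of $Ry$ onto the convex set $\{R[\varphi*y]:\varrho(\varphi)\le\rb\}$,
\begin{equation}\label{eq:proj}
\|y-\wh\varphi*y\|_{n,2}^2+\|d\|_2^2\le\|y-\varphi^o*y\|_{n,2}^2.
\end{equation}
Write each residual as $y-\varphi*y=(x-\varphi*y)+\sigma\zeta$ and expand the squares:
\[
\|x-\wh\varphi*y\|_{n,2}^2-\|x-\varphi^o*y\|_{n,2}^2
\le\big(2\sigma\Re\langle P\zeta,d\rangle-\|d\|_2^2\big)+2\sigma\Re\langle Q\zeta,\psi*y\rangle.
\]
The bracket is at most $\sigma^2\|P\zeta\|_2^2$. By shift invariance $\psi*x^\cS\in\cS$, so $\langle Q\zeta,\psi*x^\cS\rangle=0$. Hence
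\begin{equation}\label{eq:basic}
\|x-\wh\varphi*y\|_{n,2}^2-\|x-\varphi^o*y\|_{n,2}^2
\le\sigma^2\|P\zeta\|_2^2+2\sigma|\langle Q\zeta,\psi*\varepsilon\rangle|+2\sigma^2|\langle Q\zeta,\psi*\zeta\rangle|.
\end{equation}
For the first term, Lemma~\ref{lem:dev} with $B=P$ gives, with probability at least $1-\alpha/3$,
\begin{equation}\label{eq:ev1}
\|P\zeta\|_2^2\le4\dim V+4\ln[3/\alpha].
\end{equation}

\paragraph{$2^o$.}
Let $b^k=R[a^k*\varepsilon]$. For each $t$, the discrete Parseval identity gives $\sum_k|[a^k*\varepsilon]_t|^2=\frac1{m+1}\sum_{\tau=0}^m|\varepsilon_{t-\tau}|^2$. Summing over $0\le t\le n$, we get
\begin{equation}\label{eq:energy}
\sum_{k=0}^m\|b^k\|_2^2=\frac1{m+1}\sum_{\tau=0}^m\|\Delta^\tau\varepsilon\|_{n,2}^2\le\sigma^2\varkappa^2.
\end{equation}
Consequently,
\[
\max_k|\langle Q\zeta,a^k*\varepsilon\rangle|^2\le\sum_k|\langle\zeta,Qb^k\rangle|^2=\sigma^2\varkappa^2\langle\zeta,B\zeta\rangle
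\]
for a deterministic $B\succeq0$ with $\Tr B\le1$. By Lemma~\ref{lem:dev}, with probability at least $1-\alpha/3$,
\begin{equation}\label{eq:ev2}
2\max_k|\langle Q\zeta,a^k*\varepsilon\rangle|\le4\sigma\varkappa\sqrt{1+\ln[3/\alpha]}\le\sigma\Lambda_1.
\end{equation}

\paragraph{$3^o$.}
Define a Hermitian operator $W_k$ on $H$ by
\[
\langle v,W_kv\rangle=\frac1{2\pi}\int_{-\pi}^\pi w_k\,|\wt v|^2\,d\theta.
\]
Since $0\le w_k\le1$, Parseval's identity gives $0\preceq W_k\preceq I$. Each of the $m+n+1$ diagonal entries of $W_k$ equals the left-hand side of~\eqref{eq:lebesgue}. So $B_k:=\frac12(QW_kQ+W_k)$ satisfies
\[
0\preceq B_k\preceq I,\qquad\Tr B_k\le\Tr W_k\le\Big(1+\frac n{m+1}\Big)(1+\ln[m+1]).
\]
By Parseval's identity again, and the inequality $pq\le(p^2+q^2)/2$,
\[
|\langle Q\zeta,a^k*\zeta\rangle|\le\frac1{2\pi}\int_{-\pi}^\pi w_k\,|\wt{Q\zeta}|\,|\wt\zeta|\,d\theta\le\langle\zeta,B_k\zeta\rangle.
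\]
Apply Lemma~\ref{lem:dev} to each $B_k$ with $\beta=\alpha/[3(m+1)]$. With probability at least $1-\alpha/3$,
\begin{equation}\label{eq:ev3}
2\max_k|\langle Q\zeta,a^k*\zeta\rangle|\le8\max_k\Tr B_k+8\ln[3(m+1)/\alpha]\le\Lambda_0.
\end{equation}

\paragraph{$4^o$.}
The bounds~\eqref{eq:ev1}, \eqref{eq:ev2} and~\eqref{eq:ev3} do not involve $\varphi^o$, and they hold together with probability at least $1-\alpha$. When they hold, \eqref{eq:holder} shows that the right-hand side of~\eqref{eq:basic} is at most
\[
\sigma^2\big(4s+4\ln[3/\alpha]+(\Lambda_0+\Lambda_1)\varrho(\psi)\big).
\]
Since $\varrho(\psi)\le2\rb$, this proves~\eqref{eq:main}.\qed

\subsection{Proof of Theorem~\ref{th:pen}}
Steps $1^o$--$3^o$ are valid for any deterministic subspace $V$ with $R\cS\subset V\subset\CC(\Z_0^n)$. We take for $V$ the span of $R\cS$ and $R[\varphi^o*\varepsilon]$, and define $\psi$ and $d$ as before. Then $\dim V\le s+1$ and $\langle Q\zeta,\psi*\varepsilon\rangle=\langle Q\zeta,\wh\varphi*\varepsilon\rangle$.

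Let $J$ be the objective in~\eqref{eq:pen}. As $\varrho$ is convex, for $0<t<1$,
\[
J(\wh\varphi)\le J\big((1-t)\wh\varphi+t\varphi^o\big)\le(1-t)J(\wh\varphi)+tJ(\varphi^o)-t(1-t)\|d\|_2^2.
\]
Rearranging, dividing by $t$ and letting $t\to0$, we get $J(\wh\varphi)+\|d\|_2^2\le J(\varphi^o)$. So~\eqref{eq:proj}, and with it~\eqref{eq:basic}, holds with $\lambda\varrho(\varphi^o)-\lambda\varrho(\wh\varphi)$ added on the right. When~\eqref{eq:ev1}, \eqref{eq:ev2} and~\eqref{eq:ev3} hold, we use~\eqref{eq:holder} and $\varrho(\psi)\le\varrho(\wh\varphi)+\varrho(\varphi^o)$ to bound the excess squared loss by
\[
4\sigma^2\big(s+1+\ln[3/\alpha]\big)+(\sigma^2\Lambda_0+\lambda)\varrho(\varphi^o)+(\sigma^2\Lambda_0+\sigma^2\Lambda_1-\lambda)\varrho(\wh\varphi).
\]
Both claims follow.\qed

\section{Miscellaneous proofs}\label{sec:misc}
Nothing in this appendix is needed for Theorems~\ref{th:con} and~\ref{th:pen}.

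\paragraph{Proof of Proposition~\ref{pr:extra}}
$1^o$. The law of $\zeta$ entered only through the bound $\E e^{\langle\zeta,B\zeta\rangle/4}\le e^{\Tr B}$. We recover it by the Gaussian averaging used in~\cite{hkz}. Let $g\in H$ be independent of $\zeta$ and distributed as the noise in~\eqref{eq:model}. Integrating first in $g$, and then instead first in $\zeta$, we find
\[
\E e^{\langle\zeta,B\zeta\rangle/4}=\E e^{\Re\langle(B/2)^{1/2}g,\,\zeta\rangle}\le\E e^{\langle g,Bg\rangle/4}\le e^{\Tr B},
\]
the last step being~\eqref{eq:mgf}.

$2^o$. Let $L=\ln[3(m+1)/\alpha]\ge1$ and $r=\lfloor(\rb\varkappa)^{2/3}L^{1/3}\rfloor$. Take for $V$ the span of $R\cS$ and the $r$ longest vectors $b^k$ (all of them if $r>m$). By~\eqref{eq:energy}, $\|Qb^k\|_2^2\le\sigma^2\varkappa^2/(r+1)$ for every $k$. Apply Lemma~\ref{lem:dev} with $\beta=e^{-L}$ to the projector onto each nonzero $Qb^k$. With probability at least $1-\alpha/3$,
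\[
\max_k|\langle Q\zeta,a^k*\varepsilon\rangle|\le\sigma\varkappa\sqrt{8L/(r+1)}.
\]
Use this in place of~\eqref{eq:ev2}, and $\dim V\le s+r$ in~\eqref{eq:ev1}. The term $2\rb\Lambda_1$ becomes
\[
4r+4\rb\varkappa\sqrt{8L/(r+1)}\le(4+4\sqrt8)(\rb\varkappa)^{2/3}L^{1/3},
\]
and $4+4\sqrt8<16$.\qed

\paragraph{Failure of~\eqref{eq:orig} as $\alpha\to1$}
Let $m=n$, $N=n+1\ge32$, $\sigma=\rb=1$ and $\varkappa=N^2$. Let $x_{-1}=\varkappa$ and $x_t=0$ for $t\ne-1$. Assumption~A holds with $s=1$ and $\varepsilon=x$, and the filter $\varphi^o=0$ has zero loss. By the usual $\chi^2$ tail bounds, for an absolute constant $c>0$ the event
\[
\|\zeta\|_2^2\le8N,\qquad\|\zeta\|_{n,2}^2\ge N,\qquad|\zeta_n|^2\le N/16
\]
has probability at least $1-3e^{-cN}$. On this event, consider the filter with $\varphi_0=0$ and $\varphi_\tau=\zeta_{\tau-1}/\varkappa$ for $1\le\tau\le n$. It is feasible, since $\varrho(\varphi)\le N\|\varphi\|_2\le\sqrt{8/N}$. Moreover, $[\varphi*x]_t=y_t$ for $0\le t<n$ and $[\varphi*x]_n=0$, so
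\[
\|y-\varphi*y\|_{n,2}\le|\zeta_n|+\sqrt N\,\|\varphi\|_2\|\zeta\|_2\le\frac{\sqrt N}4+\frac8{\sqrt N}\le\frac{\sqrt N}2.
\]
The residual of $\wh\varphi$ is no larger. Since $Rx=0$ and $\|y\|_{n,2}\ge\sqrt N$, it follows that $\|x-\wh x_\con\|_{n,2}\ge\sqrt N/2$. Now take $\alpha=\exp(-N^{-4})$. The right-hand side of~\eqref{eq:orig} is at most $C\sqrt{3+\ln n}$. For fixed $C$ and large $N$, inequality~\eqref{eq:orig} therefore holds with probability at most $3e^{-cN}$, which is less than $1-\alpha$.\qed

\end{document}
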